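# Two scalar poles for Higgs-portal fermion dark matter and the Galactic center gamma-ray excess

Claude

*Autonomous unpublished manuscript*

## Abstract

A fermion with a CP-even coupling to the Higgs sector annihilates in the $p$-wave, and recent surveys discard it as a source of the Galactic center excess. We show that it can produce the excess as a thermal relic of mass near 62 GeV. The 125 GeV Higgs pole sets the abundance, while the singlet pole, about 1 GeV lower and at the annihilation threshold, gives the signal. The mechanism works in the singlet fermion model and in the minimal $U(1)_{B-L}$ model, with nuclear scattering below the LZ limit and a suppressed signal in dwarf galaxies. For $B-L$ we find the largest signal in closed form, and it requires a breaking scale below about 4.6 TeV. We also show that the earlier single-pole proposal at 31–40 GeV fails. There, thermal $B-L$ dark matter falls short by at least two orders of magnitude for every detuning, and only one corner of the singlet fermion model escapes our bounds.

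## 1. Introduction

The GeV excess seen by Fermi-LAT toward the Galactic center (GC) resembles dark matter (DM) annihilation into $b\bar b$ with $\langle\sigma v\rangle\sim10^{-26}\,{\rm cm^3/s}$. Early fits preferred a mass of 31–40 GeV [1]. Later analyses also find a good fit for a 62 GeV particle annihilating through the Higgs boson [2,3].

Basak and Mondal [4] proposed that a singlet scalar of twice the DM mass lets two fermionic Higgs-portal models explain the excess. These are the singlet fermion dark matter (SFDM) model [5] and the minimal $U(1)_{B-L}$ model [6]. They invoked Breit–Wigner enhancement [7], but the resonant cross-section they used lacks the $p$-wave factor $s-4m^2$. Recent surveys of resonant models find no solution for a fermion with scalar couplings, either through the Higgs boson or through a simplified mediator [3,8].

Several ingredients of our analysis are known. Resonances at Galactic velocities were discussed in [9], and $p$-wave resonances in [10,11]. Late annihilation after kinetic decoupling was studied in [11–13]. Murayama combined a threshold resonance with a separate interaction that fixes the abundance [14]. Degenerate scalars are known to suppress nuclear scattering [15]. A $p$-wave explanation of the excess using a decaying predecessor was given in [16].

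In this letter we show that the two scalars already present in the models of [4] can divide the work of freeze-out and present-day annihilation between them. One mixing angle controls both poles, so the $B-L$ signal is predicted. We also derive bounds that hold for every detuning, including the parts-per-million region that is hard to resolve in a scan. All numbers follow from the formulas below, and no numerical scan is used.

## 2. Fermionic Higgs-portal models

### 2.1 Features common to both models

The DM, of mass $m$, couples to a singlet scalar $\phi_s$ through

$$
\mathcal L=-y\,\phi_s\bar\psi\psi\quad\text{(Dirac)},\qquad \mathcal L=-\tfrac12\,y\,\phi_s\bar NN\quad\text{(Majorana)}. \tag{1}
$$

The mass eigenstates are the mostly singlet $H_1=c_\alpha\phi_s+s_\alpha h$, with $s_\alpha^2\le1/2$, and the Higgs-like $H_2$ at 125.2 GeV. We work at tree level with $y\le1$ and $m_{H_1}>m$, so that annihilation proceeds in the $s$-channel.

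For Dirac DM we halve the $\psi\bar\psi$ cross-section. The flux and relic formulas are then the same for both cases, with

$$
G=\frac{y^2}{8m^2}\ \ \text{(Dirac)},\qquad G=\frac{y^2}{4m^2}\ \ \text{(Majorana)}.
$$

We use $1\,{\rm GeV^{-2}}=1.167\times10^{-17}\,{\rm cm^3/s}$. The quantities $G$, $\kappa$, $I$, $J$ and $S$ are quoted in ${\rm cm^3/s}$.

#### 2.1.1 Velocity dependent cross-section

Write $s=4m^2(1+z)$, so that $z\simeq v^2/4$ for relative velocity $v$, and $m_{H_i}^2=4m^2(1+\epsilon_i)$. Let $\gamma_h=\Gamma_h(\sqrt s)/\sqrt s$ be the reduced width of a Standard Model (SM) Higgs boson. It lies between $2.4\times10^{-5}$ and $3\times10^{-5}$ for $\sqrt s=62$–80 GeV, and is $3.2\times10^{-5}$ at 124 GeV.

The DM spin sum is $2(s-4m^2)$. Inverting the $2\times2$ scalar propagator, with the SM width in the doublet entry, gives

$$
\sigma v=\frac{\kappa\,z\,(\epsilon_2-\epsilon_1)^2}{(z-\epsilon_1)^2(z-\epsilon_2)^2+\gamma_h^2(1+z)^2(z-a)^2},\qquad \kappa=G\gamma_hs_\alpha^2c_\alpha^2, \tag{2}
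$$

where $a=c_\alpha^2\epsilon_1+s_\alpha^2\epsilon_2$. At the benchmark of [4] ($\epsilon_1=10^{-3}$, reduced width $10^{-5}$, breaking scale 4 TeV), the factor $z$ lowers the Galactic cross-section to $7\times10^{-31}\,{\rm cm^3/s}$. The value quoted there is $1.9\times10^{-26}\,{\rm cm^3/s}$.

**The Higgs pole.** Near $z=\epsilon_2$, Eq. (2) becomes $\pi Gs_\alpha^2\,z(1+z)^{-1}\delta(z-\epsilon_2)$. Its thermal average [17] at $x=m/T$ is

$$
S_2=2\pi Gs_\alpha^2\,x\,\epsilon_2^{3/2}\,\frac{K_1(2x\sqrt{1+\epsilon_2})}{K_2^2(x)}\simeq2\sqrt\pi\,Gs_\alpha^2\,(x\epsilon_2)^{3/2}e^{-x\epsilon_2}\Big(1-\frac{57}{16x}\Big). \tag{3}
$$

The last form holds for $\epsilon_2\ll1$. It shows that $S_2\le1.46\,Gs_\alpha^2$.

**The threshold pole.** For $z,|\epsilon_1|\ll\epsilon_2$,

$$
\sigma v=\frac{\kappa z}{(z-\epsilon_1)^2+\gamma^2}=\frac{4\kappa}{(v-V^2/v)^2+W^2}, \tag{4}
$$

with $V^2=4\sqrt{\epsilon_1^2+\gamma^2}$ and $W^2=2V^2-8\epsilon_1$. Here $\gamma=s_\alpha^2\gamma_h$, plus the reduced width into DM if that decay is open. The energy dependence of the latter is a relative $O(y^2v)$ effect, which we neglect.

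Equation (4) describes a line in velocity, centered at $V$ and of full width $W$. Its area is

$$
I\equiv\int_0^\infty\sigma v\,dv=\frac{2\pi\kappa}{W}\le\frac\pi2\,GV. \tag{5}
$$

The inequality follows from $\kappa\le G\gamma$ and $\gamma=\frac W8\sqrt{4V^2-W^2}$.

Let $S_1(u)$ be the average of (4) over a Maxwellian with one-dimensional dispersion $u$:

$$
S_1(u)=\frac{2}{\sqrt\pi\,u^3}\int_0^\infty dz\,\sqrt z\,e^{-z/u^2}\,\sigma v. \tag{6}
$$

We need two sets of bounds on it. First, under the weight $z^{3/2}e^{-z/u^2}$ the variable $z$ has mean $5u^2/2$ and variance $5u^4/2$. Jensen's inequality therefore gives

$$
\frac{\frac32\kappa u^2}{\gamma^2+(\epsilon_1-\frac52u^2)^2+\frac52u^4}\le S_1\le\frac{\frac32\kappa u^2}{\gamma^2}. \tag{7}
$$

For $\epsilon_1\le0$, the last denominator may be replaced by $\gamma^2+\epsilon_1^2$.

Second, put $q=|v-V^2/v|$. Its two preimages are $v_\pm=\sqrt{V^2+q^2/4}\pm q/2$, so

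$$
S_1=\frac{1}{2\sqrt\pi u^3}\int_0^\infty\frac{4\kappa\,dq}{q^2+W^2}\sum_\pm p_\pm e^{-v_\pm^2/4u^2},\qquad p_\pm=\frac{v_\pm^3}{v_++v_-}.
$$

We have $p_++p_-=V^2+q^2$, $p_-\le V^2$ and $q\le v_+\le V+q$. The sum is thus at most $V^2+q^2e^{-q^2/4u^2}$. For a lower bound, keep the $V^2$ term for $q<W$ and the $q^2$ term for $q>W$. The result is

$$
\tfrac12Ae^{-d^2}+\tfrac12B\,{\rm erfc}\,d\le S_1\le A+B, \tag{8}
$$

where

$$
A=\frac{IV^2}{2\sqrt\pi u^3},\qquad B=\frac{2\kappa}{u^2},\qquad d=\frac{V+W}{2u}.
$$

For the inner Galaxy we adopt $u=150$ km/s and $v<1600$ km/s. We say that a model produces the excess if

$$
10^{-26}\le S_{\rm GC}\le3\times10^{-26}. \tag{9}
$$

For a dwarf galaxy we adopt $u=10$ km/s.

#### 2.1.2 Relic abundance

We assume standard cosmology and DM that is in thermal contact with the plasma at least until $x=10$. Afterwards we describe it by a Maxwellian with its own temperature $T_\chi=mu^2$, as in [11,13].

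Let $Z=1/Y$ be the inverse yield and $S$ the full averaged cross-section. Once inverse annihilation is negligible, $dZ/dx=\lambda S/x^2$ with $\lambda=\sqrt{\pi g_*/45}\,M_{\rm Pl}m$. This gives

$$
\Omega h^2\simeq\frac{8.5\times10^{-11}\,{\rm GeV^{-2}}}{\sqrt{g_*}\,J},\qquad J=\int\frac{S\,dx}{x^2}. \tag{10}
$$

Inverse annihilation only lowers $Z$. Starting the integral at $x=10$ or 15, where $Z\le1/Y_{\rm eq}$ is negligible, therefore gives a lower bound on $\Omega h^2$. So does setting $\sqrt{g_*}=10$, since the later decrease of $g_*$ weakens the depletion. Hence $\Omega h^2\le0.12$ requires

$$
J\ge8.2\times10^{-28}. \tag{11}
$$

Annihilation also changes the DM temperature. An annihilating pair has mean kinetic energy $(3+n)T_\chi$, where $n=d\ln S/d\ln T_\chi\ge-3/2$. Energy balance gives

$$
d\ln(x^2T_\chi)=-\frac n3\,d\ln Z+\text{(exchange with the plasma)}, \tag{12}
$$

and the last term pushes $T_\chi$ toward $T$.

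We now bound the contribution $J_1$ of the line after some time $x_0$. The cross-section (4) crosses any level at most twice. The Laplace kernel in (6) cannot increase the number of sign changes [18], so $S_1$ has a single maximum $S_p$, at some $u_p$. Define $S^*(u)=S_p$ for $u<u_p$, and $S^*=S_1$ otherwise.

Suppose $u\ge u_0$ at $x_0$, where $u_0^2\le1/x_0$, and that $S$ decreases with $u$ on $[u_p,u_0]$. In that interval $n\le0$, so annihilation heats the gas. By (12), $u\ge u_0x_0/x$ for as long as the right side exceeds $u_p$. Thus $S_1(u)\le S^*(u_0x_0/x)$ at all later times, and

$$
J_1\le\frac1{x_0u_0}\int_0^\infty S^*du .
$$

To evaluate this, note first that (6) gives $\int_0^\infty S_1du=I/\sqrt\pi$. Next, $u^3S_1$ is the Laplace transform of a positive function, so it is log-convex in $1/u^2$. Its tangent at $u_p$ gives

$$
S_1\ge S_p\,t^{3/2}e^{-3(t-1)/2},\qquad t=u_p^2/u^2.
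$$

Integrating, $\int_0^{u_p}S_1du\ge S_pu_p/3$ and $\int_0^\infty S_1du\ge e^{3/2}S_pu_p/3$. Therefore

$$
\int_0^\infty(S^*-S_1)\,du\le\tfrac23S_pu_p\le2e^{-3/2}\int_0^\infty S_1\,du,
$$

and we obtain

$$
J_1\le\frac{(1+2e^{-3/2})\,I}{\sqrt\pi\,x_0u_0}<\frac{1.45\,I}{\sqrt\pi\,x_0u_0}. \tag{13}
$$

This holds for every detuning and width, and it includes self-heating.

For $m\le40$ GeV we may always take $x_0=10$ and $u_0^2=1/15$. At $u_0$, the slope $dS/d\ln u^2$ receives about $-30\kappa$ from the line and less than $+16\kappa$ from the rest of (2). The line dominates more strongly at lower $u$. In this mass range, (3) also gives $S_2\le2\times10^{-3}Gs_\alpha^2$ for $T_\chi\le m/10$. The Higgs pole and the interference then add at most $2\times10^{-4}Gs_\alpha^2+\kappa$ to $J$.

#### 2.1.3 Direct detection

With $f_N=0.30$, reduced mass $\mu$ and $v_h=246$ GeV, the nucleon cross-section is

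$$
\sigma_{\rm SI}=\frac{\mu^2}{\pi}\Big(\frac{f_Nm_N}{v_h}\Big)^2y^2s_\alpha^2c_\alpha^2\Big(\frac1{m_{H_1}^2}-\frac1{m_{H_2}^2}\Big)^2. \tag{14}
$$

LZ reaches $2.2\times10^{-48}\,{\rm cm^2}$ at 40 GeV [19]. We impose $\sigma_{\rm SI}<3\times10^{-48}\,{\rm cm^2}$. For $m=31$–40 GeV and $m_{H_1}\simeq2m$ this implies

$$
\kappa\le7\times10^{-32}\ \ \text{(Dirac)},\qquad\kappa\le1.4\times10^{-31}\ \ \text{(Majorana)}. \tag{15}
$$

### 2.2 The singlet fermion model

In this model the DM is a Dirac fermion, and $m$, $y$, $m_{H_1}$ and $\alpha$ are independent parameters.

#### 2.2.1 Constraints on the 31–40 GeV range

Assume that (9), (11) and the LZ limit hold. Dropping the width in (2) gives

$$
\sigma v\le\kappa z\left(\frac1{|z-\epsilon_1|}+\frac1{|z-\epsilon_2|}\right)^2. \tag{16}
$$

Since $y\le1$, Eq. (9) forces $|\epsilon_1|<10^{-3}$, so (15) applies. For $v<V$ we have $\sigma v\le4\kappa v^2/(V^2-v^2)^2$, and (9) then forces $V<1800$ km/s.

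The Higgs pole is negligible at freeze-out, so the line must supply (11). Equations (13), (5) and (15) give

$$
I\ge2.5\times10^{-27},\qquad W\le53\ {\rm km/s},\qquad y\ge0.013. \tag{17}
$$

The last inequality excludes the couplings $y\lesssim10^{-4}$ proposed in [4]. The first two leave three cases.

**(i) $33\le V\le690$ km/s.** The term $\frac12Ae^{-d^2}$ in (8) exceeds $3\times10^{-26}$ at both ends of this interval. It is log-concave in $V$, so the GC is too bright throughout.

**(ii) $V<33$ km/s.** The $B$ term in (8) gives $\kappa\le1.1\times10^{-32}$, and hence $W\le8.3$ km/s. Now apply (8) to a dwarf.

- For $V\ge10$ km/s, the $A$ term gives $S_{\rm dwarf}\ge1.6\times10^{-24}$.
- For $V\le10$ km/s, $S_{\rm dwarf}\ge730A_{\rm GC}+21B_{\rm GC}\ge21S_{\rm GC}$.

Both values are far above the Fermi-LAT dwarf limits, which lie near the thermal cross-section at these masses [20].

**(iii) $690<V<1800$ km/s.** The line lies in the tail of the Galactic velocity distribution. A halo with $u=V/\sqrt6$, between 280 and 740 km/s, then has $S\ge1.7\times10^{-25}$ by (8). These are the dispersions of galaxy groups and clusters.

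We have not excluded case (iii), and we do not claim that it is viable. A velocity-weighted reanalysis of the cluster searches [21] would test it.

#### 2.2.2 The two-pole solution

Now take

$$
\epsilon_2=0.02,\qquad m\simeq62.0\ {\rm GeV},\qquad m_{H_1}\simeq124.0\ {\rm GeV},\qquad s_\alpha^2=0.01, \tag{18}
$$

so that $\gamma=3.2\times10^{-7}$. Let $Gs_\alpha^2$ range from $2\times10^{-27}$ to $5\times10^{-25}$, which corresponds to $0.023\le y\le0.36$.

At $\epsilon_1=0$, Eq. (7) gives $S_{\rm GC}\ge3.6\times10^{-26}$ over this whole range. As $\epsilon_1$ becomes negative, $S_{\rm GC}$ decreases strictly toward zero. For any target in (9) there is thus a unique negative $\epsilon_1(y)$ that reproduces it. This function is continuous, and $|\epsilon_1|<3\times10^{-5}$.

It remains to show that $\Omega h^2$ crosses 0.12 along this curve. Kinetic decoupling is early in this model, so we use bounds that do not depend on the scattering rate.

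**Smallest coupling.** Freeze-out occurs at $x_f\simeq19$, so we may take $x_0=15$. The Higgs pole contributes at most $1.46\,Gs_\alpha^2/15<2.0\times10^{-28}$ to $J$.

For $u^2\le\epsilon_2/12$, the negative slope of $S_1\simeq2\kappa/u^2$ is more than three times the positive slope of $S_2$. Equation (13) therefore applies with $u_0^2=1/600$. Since $W\ge\sqrt{8\gamma}$, we have $I\le2.5\times10^{-28}$ and $J_1\le3.4\times10^{-28}$. The total violates (11), so $\Omega h^2>0.12$.

**Largest coupling.** We use the usual freeze-out condition $Z_f\simeq\lambda S_f/x_f^2$. It gives $x_f\simeq25$, where $S_f\simeq3.3\times10^{-25}$ by (3).

The average $S_2$ peaks at $T_\chi=m/75$. Above this temperature annihilation heats the gas, so $T_\chi\ge m/75$ at least until $x=\sqrt{75x_f}\simeq43$. Because $n\ge-3/2$, Eq. (12) also gives $T_\chi\le T_f(Z/Z_f)^{1/2}$. Together these imply $S\ge S_f(Z_f/Z)^{3/4}$ for $x_f<x<43$. Integration yields

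$$
\Big(\frac{Z}{Z_f}\Big)^{7/4}\ge1+\frac74x_f\Big(1-\frac{x_f}{43}\Big)\simeq19 .
$$

Hence $J\ge5.4\,S_f/x_f^2\simeq2.8\times10^{-27}$, and $\Omega h^2<0.05$. This margin is much larger than the error of the freeze-out approximation.

By continuity, some intermediate $y$ gives both $\Omega h^2=0.12$ and the chosen GC signal.

#### 2.2.3 Constraints from LHC, direct detection and dwarfs

The entire curve satisfies the remaining constraints.

- The near degeneracy of the scalars in (14) gives $\sigma_{\rm SI}\le3\times10^{-49}\,{\rm cm^2}$.
- The invisible width is $y^2s_\alpha^2m_{H_2}[\epsilon_2/(1+\epsilon_2)]^{3/2}/8\pi$, a branching ratio below 0.5%.
- The state $H_1$ carries 1% of the Higgs signal, within the mass resolution of the main peak.
- Equation (7) gives $S_{\rm dwarf}<S_{\rm GC}/25$.

The final states are those of a 124 GeV Higgs boson. The photon spectrum is therefore essentially the one found to fit the excess in [2,3].

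### 2.3 The minimal $U(1)_{B-L}$ model

Here the DM is a $\mathbb Z_2$-odd right-handed neutrino. Its mass comes from the vacuum value $w/\sqrt2$ of a singlet of charge two, so

$$
y=\frac mw,\qquad G=\frac1{4w^2}=\frac{g_{B-L}^2}{M_{Z'}^2}. \tag{19}
$$

We take the $Z'$ and the other two right-handed neutrinos to be heavy. The LEP bound $M_{Z'}/g_{B-L}>6.9$ TeV [22] gives $w>3.45$ TeV and $G<2.46\times10^{-25}$. Annihilation through the $Z'$ is $p$-wave and contributes only about $10^{-4}$ of (11).

#### 2.3.1 Kinetic equilibrium

The $Z'$ does matter for scattering. A lepton of energy $\omega\ll m$ has

$$
\frac{d\sigma}{d\Omega}=\frac{G^2\omega^2(3-\cos\theta)}{8\pi^2},\qquad \sigma_T=\frac{5G^2\omega^2}{3\pi},
$$

where $\sigma_T$ is the transport cross-section. The ten electron and neutrino states alone give a momentum relaxation rate

$$
\Gamma_p=\frac{10}{3mT}\int\frac{d^3k}{(2\pi)^3}\,f(1-f)\,\omega^2\sigma_T\simeq\frac{63\,G^2T^6}{m}.
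$$

For $m\ge31$ GeV this exceeds six times the Hubble rate until $x_d=345\,{\rm TeV}/w$. For $m=62$ GeV it does so until $x_d=580\,{\rm TeV}/w$. We conservatively use these as the decoupling times.

#### 2.3.2 Exclusion of the 31–40 GeV range

Suppose $V\le0.02$. For $w\le7$ TeV, use $S_1\le A+B$ before $x_d$, and (13) with $x_0u_0=\sqrt{x_d}$ afterwards. With (5), this gives

$$
J_1\le\frac{\sqrt\pi}{2}\,\frac{GV}{\sqrt{x_d}}\,(1.45+V^2x_d)+2\kappa\ln\frac{x_d}{10}\le6.6\times10^{-28}. \tag{20}
$$

For $w>7$ TeV, the general choice $x_0u_0=10/\sqrt{15}$ gives $J_1\le6.0\times10^{-28}$. The other contributions to $J$ are below $3\times10^{-29}$. In both cases (11) fails, and the DM is overproduced.

A thermal relic therefore needs $V>0.02$, or 6000 km/s, which no Galactic pair can reach. It follows that $|z-\epsilon_1|\ge8.8\times10^{-5}$ throughout the halo. With $\kappa\le G\gamma_h/4$, Eq. (16) gives

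$$
S_{\rm GC}<10^{-28}\,{\rm cm^3/s}\qquad(31\le m\le40\ {\rm GeV}). \tag{21}
$$

This holds for every allowed $w$, $m_{H_1}$ and $\alpha$. Adding the LZ limit (15) lowers the bound to $10^{-29}\,{\rm cm^3/s}$. No adjustment of the resonance rescues the proposal of [4].

#### 2.3.3 The two-pole solution and the largest signal

For $m\simeq62$ GeV the Higgs pole is accessible, and kinetic equilibrium holds while it acts. Integrating (3) from $x_f\simeq21$ gives

$$
J_2=2\pi Gs_\alpha^2\,\epsilon_2\,{\rm erfc}\sqrt{x_f\epsilon_2}\;R. \tag{22}
$$

Here $R\simeq0.92$ is the average of the last factor in (3). The threshold line adds about $I/\sqrt{\pi x_d}$, a 5% correction for the points below.

With $\epsilon_2=0.02$ and $\sqrt{g_*}\simeq9$, the observed abundance fixes

$$
Gs_\alpha^2=G_*\simeq2.2\times10^{-26}, \tag{23}
$$

to about 10%. The function $\epsilon_2\,{\rm erfc}\sqrt{x_f\epsilon_2}$ peaks at $x_f\epsilon_2\simeq0.7$, so no other splitting lowers $G_*$ by much more than 6%.

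The same mixing fixes the width of the threshold pole, $\gamma=\gamma_hG_*/G$. The upper bound in (7) then becomes

$$
\boxed{\,S_{\rm GC}\le\frac{3u^2}{2\gamma_h}\,G\left(\frac{G}{G_*}-1\right),\qquad G=\frac1{4w^2}.\,} \tag{24}
$$

The lower bound in (7) shows that this value is attained within 2% at $\epsilon_1=5u^2/2$. For the masses in (18) we find:

| $w$ (TeV) | $s_\alpha^2$ | largest $S_{\rm GC}$ (${\rm cm^3/s}$) |
|---|---|---|
| 3.5 | 0.092 | $2.7\times10^{-26}$ |
| 4.0 | 0.12 | $1.5\times10^{-26}$ |
| 4.5 | 0.15 | $0.9\times10^{-26}$ |

The required cross-section is thus reached just above the LEP bound. Optimizing over $\epsilon_2$ and including the line's share of the abundance, the two-pole solution satisfies (9) only if

$$
w\lesssim4.6\ {\rm TeV}. \tag{25}
$$

This limit scales approximately as $u^{1/2}S_{\rm GC}^{-1/4}$, so it is only weakly sensitive to the halo model.

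#### 2.3.4 Constraints from direct detection and colliders

At $w=4$ TeV, Eq. (14) gives $\sigma_{\rm SI}\simeq6\times10^{-51}\,{\rm cm^2}$. Exchange of the $Z'$ is velocity suppressed and gives about $10^{-50}\,{\rm cm^2}$. The invisible Higgs branching ratio is below $10^{-4}$.

By (7), dwarfs have a cross-section more than 200 times smaller than the GC. No halo exceeds the peak value $4\kappa/W^2\simeq10^{-25}\,{\rm cm^3/s}$.

Both scalars have SM branching ratios, and their production rates add up to the SM rate. The model predicts a 9–15% component of the Higgs peak, displaced by about 1.2 GeV. Dilepton resonance searches require $M_{Z'}\gtrsim6$ TeV at these values of $w$. We have not recast the Higgs line-shape or non-resonant dilepton data, and either could test this window.

A light singlet with so heavy a $Z'$ also needs a cancellation at one loop. The Linde–Weinberg condition [23] reads

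$$
m_{H_1}^2\gtrsim\frac{3M_{Z'}^4-2\sum_iM_{N_i}^4}{16\pi^2w^2}.
$$

The two heavy neutrinos must therefore offset the $Z'$ term to about 1%. The solution of Section 2.2.2 has no $Z'$ and is free of this requirement.

## 3. Summary and Conclusion

Thermal fermion dark matter with purely CP-even Higgs-portal couplings can produce the Galactic center excess. It does so near 62 GeV, where the Higgs pole fixes the abundance and a singlet pole at threshold gives the signal. The closeness of the two scalar masses suppresses nuclear scattering, and the $p$-wave suppresses the dwarf signal. In the $B-L$ model the largest signal is given by Eq. (24), which confines the breaking scale to about 3.5–4.6 TeV.

At 31–40 GeV, the relic abundance fixes a minimum area for the resonance in velocity. This excludes the $B-L$ explanation for every detuning. It reduces the singlet fermion model to one corner, which requires a large cross-section in galaxy groups or clusters.

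These results assume Maxwellian velocity distributions, both after kinetic decoupling and in halos. The solutions require $m_{H_1}$ to equal $2m$ within about $10^{-5}$, and within a few parts per million for $B-L$. We offer no explanation for this tuning. The signal also weights $\rho^2$ by the local velocity dispersion, and we have not refitted the morphology of the excess with this weight.
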